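\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\nB}[1]{\|{#1}\|_B}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tl}{\tilde{\ell}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An Optimal Convex Solvability Certificate for Radial Distribution Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convex inner approximations of the power flow solvability region are used to certify long-term voltage stability under uncertain injections. For feeders with mixed $R/X$ ratios and reverse flows, it has not been known how much of the true region such an approximation can be guaranteed to cover. This paper settles the question for radial networks. Let $\Phi<90^\circ$ bound the angle between any two line impedances, and let $\beta>1$ bound the linearized squared voltages. We give an explicit second-order cone condition that implies solvability and holds for every solvable injection once it is divided by $K=1+\beta(\sec\Phi-1)$. The factor does not depend on the size of the network, the impedance magnitudes or the directions of the flows. It is also optimal: no convex inner approximation attains a smaller factor on all networks, and approximating the loadability within a smaller factor is NP-hard. A variant with factor $1+4\beta(\sec\Phi-1)$ also certifies that the solution is reached from no load without meeting a singular Jacobian.
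\end{abstract}

\section{Introduction}

A distribution system loses long-term voltage stability when its injections leave the solvability region, the set on which the power flow equations have a solution. With distributed generation the injections are uncertain and flow in both directions. Operators therefore need a convex set that lies inside this region and is known to fill most of it.

Fixed-point theorems provide sets with the first property. The certificates of \cite{bolognani,wang} use Banach's theorem. Those of Nguyen, Dvijotham, Yu and Turitsyn \cite{nguyen,dvijotham} use Brouwer's theorem, and Cui and Sun \cite{cui} strengthen both families. Further convex restrictions are developed in \cite{lee,nazir}. Evidence for the second property has been numerical. In particular, \cite{nguyen} reports coverage near $80\%$ on test feeders and leaves a rigorous estimate of the gap open. Section~\ref{sec:old} shows that the no-load certificates of \cite{wang,nguyen,dvijotham,cui} can cover a fraction as small as $O(1/n)$ on a line with $n$ buses.

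Outer approximations come from the conic relaxation \cite{jabr,farivar} of the DistFlow model \cite{baran}. When all lines share one $R/X$ ratio, Dvijotham, Mallada and Simpson-Porco \cite{dms} proved that the relaxation decides solvability exactly. Dymarsky and Turitsyn \cite{dymarsky} proved convexity of the region in that case, and showed that any difference between two $R/X$ ratios can destroy it. For mixed ratios, exactness is known under conditions that limit the reverse flows or the loading \cite{gan,nick,liu,dai}, and the gap of a given instance can be bounded after solving it \cite{grangereau}. To our knowledge, no a priori bound covers arbitrary injections up to voltage collapse. On the negative side, feasibility with dispatchable generators and operating limits is NP-hard \cite{lehmann,bienstock}, but those results give no approximation threshold.

In this work we determine the worst-case gap exactly. The certificate is the conic relaxation with part of the substation voltage held in reserve. The reserve equals $1-\cos\Phi$ times a weighted sum of the line losses, where $\Phi$ is the spread of the impedance angles. We follow \cite{nguyen} in applying Brouwer's theorem, and \cite{gan} in placing the upper voltage limit on the linearized voltages. The new ingredient is a comparison lemma between a physical state and a relaxed one. It replaces the monotonicity on which the uniform case rests.

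We consider single-phase radial networks with one slack bus and constant-power loads or generators. Line current limits and discrete controls are not modelled.

The contributions are organized as follows. Section~\ref{sec:background} fixes the notation. Section~\ref{sec:cert} proves the certificate (Theorem~\ref{thm:cert}) and its coverage (Theorem~\ref{thm:cover}), and gives the variant that excludes singular Jacobians (Theorem~\ref{thm:regular}). Section~\ref{sec:app} applies these results to hosting capacity, to robust gain limits at a loaded base point, and to loadability. Section~\ref{sec:tight} shows that the coverage factor is optimal (Theorem~\ref{thm:opt}).

\section{Background and notation}\label{sec:background}

We use the following notation:
\begin{align*}
&\conj{x}:\ \text{complex conjugate of } x\\
&x^{\pm}=\max\{\pm x,0\},\ \text{entrywise for real vectors}\\
&p(j):\ \text{parent of bus } j\\
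&k\succ j:\ k \text{ is a strict descendant of } j\\
&k\succeq j:\ k\succ j \text{ or } k=j.
\end{align*}
The network is a tree rooted at the slack bus $0$, with $V_0=1$. Line $j\in\{1,\dots,n\}$ joins bus $j$ to $p(j)$ and has impedance $z_j\neq0$. Bus $j$ consumes the complex power $s_j$, so generation is a negative load. The power flow equations are
\begin{equation}\label{eq:pf}
V_j\sum_{k\sim j}\conj{\left(\frac{V_k-V_j}{z_{jk}}\right)}=s_j,\qquad j=1,\dots,n,
\end{equation}
where the sum runs over the neighbours of $j$ and $z_{jk}$ is the impedance of the connecting line. The \emph{solvability region} $\Sigma$ is the set of $s\in\Com^n$ for which \eqref{eq:pf} has a solution $V\in\Com^n$.

The network has \emph{spread at most} $\Phi\in[0,\pi]$ if
\begin{equation}\label{eq:spread}
\re(\conj{z_i}z_k)\ge c\,|z_i||z_k|\quad\text{for all } i,k,\qquad c=\cos\Phi .
\end{equation}
The case $\Phi=0$ is that of a uniform $R/X$ ratio.

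For $\ell\in\Real^n$, define the affine DistFlow expressions \cite{baran}
\begin{align}
R_j(s,\ell)&=\sum_{k\succeq j}s_k+\sum_{k\succ j}z_k\ell_k,\label{eq:R}\\
v_j(s,\ell)&=v_{p(j)}-2\re(\conj{z_j}R_j)-|z_j|^2\ell_j,\quad v_0=1.\label{eq:v}
\end{align}
Suppose $V$ solves \eqref{eq:pf} and $\ell_j$ is the squared current magnitude on line $j$. Then $v_j=|V_j|^2$, the power received through line $j$ is $R_j$, and
\begin{equation}\label{eq:df}
\ell_jv_j=|R_j|^2,\qquad j=1,\dots,n.
\end{equation}
Conversely, a solution of \eqref{eq:df} with all $v_j>0$ gives a solution of \eqref{eq:pf} through the recursion $V_{p(j)}\conj{V_j}=v_j+z_j\conj{R_j}$. Changing $|V_0|^2$ from $1$ to $1+\epsilon$ adds $\epsilon$ to every $v_j$.

The linearized squared voltage is $\hat v_j(s)=v_j(s,0)$. We have $v(s,\ell)=\hat v(s)-A\ell$, where the matrix $A$ and its majorant $B$ are given by
\begin{align*}
(A\ell)_j&=\sum_{0\ne i\preceq j}\Big(|z_i|^2\ell_i+2\sum_{k\succ i}\re(\conj{z_i}z_k)\,\ell_k\Big),\\
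(B\ell)_j&=\sum_{0\ne i\preceq j}\Big(|z_i|^2\ell_i+2\sum_{k\succ i}|z_i||z_k|\,\ell_k\Big).
\end{align*}
For $x\ge0$ we write $\nB{x}=\max_j(Bx)_j$. By \eqref{eq:spread}, $A\ge cB$ entrywise. For $\Phi\le\pi/2$ this gives the familiar bound $|V_j|^2\le\hat v_j(s)$ \cite{gan}. We set
\begin{equation*}
\Sigma_\beta=\{s\in\Sigma:\ \hat v_j(s)\le\beta\ \text{for all } j\}.
\end{equation*}

A pair $(\ell,\eta)\in\Real^n\times\Real$ is a \emph{witness} for $s$ if, for all $j$,
\begin{equation}\label{eq:wit}
\begin{gathered}
\ell_j\ge0,\qquad v_j(s,\ell)\ge\eta,\\
|R_j(s,\ell)|^2\le\ell_j\,\big(v_j(s,\ell)-\eta\big).
\end{gathered}
\end{equation}
This is the conic relaxation with the squared slack voltage lowered by the reserve $\eta$. The constraints are jointly convex in $(s,\ell,\eta)$ and remain true if $\eta$ is decreased. Moreover, if $(\ell,\eta)$ is a witness for $s$ and $0\le t\le1$, then
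\begin{equation}\label{eq:scale}
(t\ell,\ 1-t+t\eta)\ \text{is a witness for } ts.
\end{equation}

We will use Brouwer's theorem in its usual form: a continuous map from a nonempty compact convex subset of $\Real^n$ to itself has a fixed point.

\section{Solvability certificates}\label{sec:cert}

For $\kappa\ge0$, let $\C_\kappa$ be the set of $s$ that have a witness $(\ell,\eta)$ with
\begin{equation}\label{eq:C}
\eta\ \ge\ \kappa\,(1-\cos\Phi)\,\nB{\ell}.
\end{equation}
Each $\C_\kappa$ is convex and is described by $n$ rotated cones together with linear inequalities. It contains a neighbourhood of $0$, as one sees by taking all $\ell_j$ equal to a small positive number. The set $\C_0$ is the standard relaxation, so $\Sigma\subseteq\C_0$. The central result is that $\C_1$ lies inside $\Sigma$.

\begin{theorem}\label{thm:cert}
Consider a radial network of spread at most $\Phi\in[0,\pi]$. Let $(\tl,\tilde\eta)$ be a witness for $s$ with $\tilde\eta\ge(1-c)\nB{\tl}$. Then \eqref{eq:pf} has a solution, and it can be chosen so that
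\begin{equation}\label{eq:vlow}
|V_j|^2\ \ge\ v_j(s,\tl)-\tfrac12(1-c)^2\nB{\tl}\quad\text{for all } j .
\end{equation}
In particular, $\C_1\subseteq\Sigma\subseteq\C_0$.
\end{theorem}

The proof studies the difference $\Delta=\ell-\tl$ between a physical state and the witness. We regard each line $j$ as a segment, with a parameter $t$ running from $0$ at bus $j$ to $1$ at its parent. Given $\Delta\in\Real^n$, $\eta\in\Real$ and $M>0$, define on line $j$
\begin{align*}
D_j(t)&=\sum_{k\succ j}z_k\Delta_k+t\,z_j\Delta_j,\\
F^\pm_j(t)&=\sum_{k\succ j}|z_k|\Delta_k^\pm+t\,|z_j|\Delta_j^\pm .
\end{align*}
Let $d$ and $y$ be the continuous functions on the tree that equal $\eta$ and $1$ at the root and satisfy, on line $j$,
\begin{equation}\label{eq:ode}
d'=2\re(\conj{z_j}D_j),\qquad y'=2|z_j|F_j^-/M .
\end{equation}
Their values at bus $j$ are
\begin{equation*}
d_j=\eta-(A\Delta)_j,\qquad y_j=1-(B\Delta^-)_j/M .
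\end{equation*}
Finally, define the barrier $b$ and the clearance $G$ by
\begin{gather}
b=\tfrac M2\,(1+y^2-2cy)\ \ge\ \tfrac M2(1-c^2)\ \ge\ 0,\label{eq:b}\\
G(\Delta,\eta,M)=\min\,(d-b),\nonumber
\end{gather}
where the minimum is over all points of the tree. The function $G$ is continuous, and $G-\eta$ does not depend on $\eta$. The following lemma is proved in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem:comp}
Suppose that $\nB{\Delta^-}\le M$, that $G(\Delta,\eta,M)>0$, and that for each $j$ there is $\chi_j\in\Com$ with
\begin{equation}\label{eq:H}
\Delta_j-2\re\big(\conj{\chi_j}D_j(0)\big)+|\chi_j|^2d_j\le0 .
\end{equation}
Then
\begin{itemize}
\item[(a)] $G(\Delta,\eta,M)=\eta-(1-c)M$;
\item[(b)] $|z_j|\Delta_j\le\sum_k|z_k|\Delta_k^-$ for all $j$;
\item[(c)] $(B\Delta)_j\le-\big((B\Delta^-)_j\big)^2/(2M)$ for all $j$.
\end{itemize}
\end{lemma}

Hypothesis \eqref{eq:H} arises as follows. Let $(\tl,\tilde\eta)$ be a witness for $s$, put $\tilde v_j=v_j(s,\tl)-\tilde\eta$, and let $\Delta=\ell-\tl$. Then
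\begin{equation}\label{eq:split}
\begin{aligned}
R_j(s,\ell)&=R_j(s,\tl)+D_j(0),\\
u_j:=v_j(s,\ell)+\eta-\tilde\eta&=\tilde v_j+d_j .
\end{aligned}
\end{equation}
For every $\chi\in\Com$, the constraints \eqref{eq:wit} give $\tl_j-2\re(\conj\chi R_j(s,\tl))+|\chi|^2\tilde v_j\ge0$. Subtracting, we see that \eqref{eq:H} holds whenever
\begin{equation}\label{eq:tangent}
\ell_j-2\re\big(\conj{\chi_j}R_j(s,\ell)\big)+|\chi_j|^2u_j\le0 .
\end{equation}

\begin{proof}[Proof (Theorem \ref{thm:cert})]
If $\tl=0$, then $s=0$ and $V=1$ is a solution. Otherwise put $M=\nB{\tl}>0$ and decrease $\tilde\eta$ to $(1-c)M$. Fix $\epsilon>0$ and a number
\begin{equation*}
L>\max_j\Big(\tl_j+|z_j|^{-1}\sum_k|z_k|\tl_k\Big).
\end{equation*}

We let the slack voltage depend on the state. For $\ell\in[0,L]^n$, let $\eta(\ell)$ be the unique number with $G(\ell-\tl,\eta(\ell),M)=\epsilon$. It is continuous in $\ell$. With $\eta=\eta(\ell)$ in \eqref{eq:split}, we have $u_j\ge d_j\ge\epsilon$. Hence
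\begin{equation*}
\ell\ \mapsto\ \Big(\min\big\{L,\ |R_j(s,\ell)|^2/u_j\big\}\Big)_{j=1}^n
\end{equation*}
maps $[0,L]^n$ continuously to itself. By Brouwer's theorem it has a fixed point $\ell$.

At this point $\ell_j\le|R_j|^2/u_j$, which is \eqref{eq:tangent} with $\chi_j=R_j/u_j$. Also $\Delta^-\le\tl$, so $\nB{\Delta^-}\le M$ and Lemma~\ref{lem:comp} applies. Part (a) gives $\eta(\ell)=\tilde\eta+\epsilon$, so $u_j=v_j(s,\ell)+\epsilon$. Part (b) gives $\ell_j<L$, so the truncation is inactive and $\ell_ju_j=|R_j|^2$.

We have thus solved the power flow equations with $|V_0|^2=1+\epsilon$. By \eqref{eq:b}, this solution satisfies
\begin{equation*}
|V_j|^2=\tilde v_j+d_j\ge v_j(s,\tl)-(1-c)M+\tfrac M2(1-c^2),
\end{equation*}
which is \eqref{eq:vlow}. Since $\ell\in[0,L]^n$, the voltages stay bounded as $\epsilon\to0$. Any limit point solves \eqref{eq:pf} and satisfies \eqref{eq:vlow}.
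\end{proof}

For $\Phi=0$, Theorem~\ref{thm:cert} gives $\Sigma=\C_0$, which is the known result of \cite{dms}. For $\Phi>0$ the inner and outer sets differ by a factor that we now bound.

\begin{theorem}\label{thm:cover}
Let $\Phi<\pi/2$. Let $(\ell,0)$ be a witness for $s$, for example the squared currents of any solution of \eqref{eq:pf}. Let $\mu=\max_j(A\ell)_j$ be the largest voltage drop caused by its losses. Then
\begin{equation*}
\frac{s}{1+\kappa\mu(\sec\Phi-1)}\in\C_\kappa .
\end{equation*}
Consequently, with $K_\kappa=1+\kappa\beta(\sec\Phi-1)$ and $K=K_1$,
\begin{equation}\label{eq:main}
\Sigma_\beta\subseteq K_\kappa\,\C_\kappa,\qquad\text{and}\qquad \tfrac1K\,\Sigma_\beta\subseteq\C_1\subseteq\Sigma .
\end{equation}
\end{theorem}

\begin{proof}[Proof (Theorem \ref{thm:cover})]
Since $A\ge cB$, we have $\nB\ell\le\mu/c$. Let $1/t=1+\kappa\mu(1-c)/c$. By \eqref{eq:scale}, $(t\ell,1-t)$ is a witness for $ts$, and
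\begin{equation*}
1-t=t\kappa(1-c)\mu/c\ge\kappa(1-c)\nB{t\ell}.
\end{equation*}
So $ts\in\C_\kappa$. Next, $(A\ell)_j=\hat v_j-v_j\le\hat v_j$, so $\mu\le\beta$ whenever $\hat v(s)\le\beta$. Then \eqref{eq:main} follows, because $\C_\kappa$ is convex and contains $0$.
\end{proof}

The loss of coverage is of second order in the spread, since $\sec\Phi-1\approx\Phi^2/2$. For $\Phi=30^\circ$ and $\beta=1.21$ we get $K<1.19$, on every feeder and in every direction of injection space.

Like the certificate of \cite{nguyen}, Theorem~\ref{thm:cert} asserts only existence. A reserve four times larger also identifies the solution as the operating point.

\begin{theorem}\label{thm:regular}
For every $\Phi\in[0,\pi]$ there is a real-analytic map $s\mapsto V(s)$ on the interior of $\C_4$ such that $V(0)=1$, the vector $V(s)$ solves \eqref{eq:pf} and has no zero entry, and the power flow Jacobian at $V(s)$ is nonsingular.
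\end{theorem}

The proof is in Appendix~\ref{app:regular}. Continuation from no load along any path in the interior of $\C_4$ therefore meets no saddle-node bifurcation, and its end point does not depend on the path. By \eqref{eq:main}, the coverage factor of $\C_4$ is $1+4\beta(\sec\Phi-1)$.

Constant shunts, such as line charging and fixed capacitors, can be absorbed into the model. Suppose that the network with shunts has a no-load solution $V^\circ$ with no zero entry. Substituting $V_j=V_j^\circ U_j$ gives \eqref{eq:pf} for $U$, with impedances $z_j/(V^\circ_jV^\circ_{p(j)})$ and loads $s_j\conj{V_j^\circ}/V_j^\circ$. The theorems apply to this transformed network.

\section{Applications}\label{sec:app}

Throughout this section $\Phi<\pi/2$.

\subsection{Hosting capacity with voltage limits}

\textbf{Hosting problem:} Find a large convex set of injections that have a solution with $\alpha\le|V_j|^2\le\beta$ at every bus, where $0\le\alpha<1\le\beta$.

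Let $\mathcal H$ be the set of $s$ with $\hat v(s)\le\beta$ that have a witness $(\ell,\eta)$ satisfying $\eta\ge(1-c)\nB\ell$ and
\begin{equation*}
v_j(s,\ell)-\tfrac12(1-c)^2\nB\ell\ge\alpha\quad\text{for all } j .
\end{equation*}

\begin{corollary}\label{cor:host}
The set $\mathcal H$ is convex, and each of its points has a solution within the limits. Conversely, if $\hat v(s)\le\beta$ and $s$ has a solution with all $|V_j|^2\ge\alpha$, then $s/K_{\mathcal H}\in\mathcal H$, where
\begin{equation*}
K_{\mathcal H}=1+(\beta-\alpha)(\sec\Phi-1)\max\Big\{1,\frac{1-c}{2(1-\alpha)}\Big\}.
\end{equation*}
\end{corollary}

\begin{proof}
The constraints are jointly convex, and the limits follow from \eqref{eq:vlow} and $|V_j|^2\le\hat v_j$. For the converse, the squared currents satisfy $\nB\ell\le M:=(\beta-\alpha)/c$. Put $t=1/K_{\mathcal H}$ and use the witness $(t\ell,1-t)$ for $ts$. Then $1-t\ge t(1-c)M$, and
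\begin{equation*}
v_j(ts,t\ell)-\alpha\ge(1-t)(1-\alpha)\ge\tfrac t2(1-c)^2M .
\end{equation*}
Finally, $\hat v(ts)=1-t+t\hat v(s)\le\beta$.
\end{proof}

For a band of $\pm5\%$, the factor $K_{\mathcal H}$ is below $1.031$ when $\Phi=30^\circ$ and below $1.125$ when $\Phi=45^\circ$. The corollary also gives an approximation method for dispatch. Maximize a concave utility, vanishing at $0$, over $\mathcal H$ intersected with a convex set of dispatches containing $0$. The result is AC feasible. Its utility is at least $1/K_{\mathcal H}$ times that of any dispatch satisfying the hypotheses of the converse.

\subsection{Robust gain limits at a loaded base point}

\textbf{Gain limit problem:} Given a base point $s_\star$ and an uncertainty set $\mathcal U=-\mathcal U$, find the largest $\lambda$ with $s_\star+\lambda\mathcal U\subseteq\Sigma$.

When $\mathcal U$ is the unit polydisc, this is the min--max problem posed in \cite{nguyen}. No bound on overvoltage has to be assumed here.

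\begin{corollary}\label{cor:gain}
Suppose $s_\star\in\theta\,\C_\kappa$ with $0<\theta<1$, and take $\beta=2\max_{0\le j\le n}\hat v_j(s_\star)$. If $s_\star+\lambda\mathcal U\subseteq\Sigma$, then
\begin{equation*}
s_\star+\rho\lambda\,\mathcal U\subseteq\C_\kappa,\qquad \rho=\frac{1-\theta}{K_\kappa-\theta}.
\end{equation*}
\end{corollary}

\begin{proof}
Let $x\in\mathcal U$. The function $\hat v$ is affine and is nonnegative on $\Sigma$. Hence $\hat v(s_\star+\lambda x)=2\hat v(s_\star)-\hat v(s_\star-\lambda x)\le\beta$, and \eqref{eq:main} gives $s_\star+\lambda x\in K_\kappa\C_\kappa$. By convexity, $\rho(s_\star+\lambda x)+(1-\rho)s_\star$ lies in $(\rho K_\kappa+(1-\rho)\theta)\,\C_\kappa=\C_\kappa$.
\end{proof}

The certified gain is therefore at least $\rho$ times the true gain. For a polytope $\mathcal U$ it is computed by a conic program with one witness per vertex.

\subsection{Loadability in polynomial time}\label{sec:load}

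\textbf{Loadability problem:} Given rational data with spread at most $\Phi$ and $\hat v(s)\le\beta$, where $\beta\ge1$, compute
\begin{equation*}
\Lambda(s)=\max\{\lambda\in[0,1]:\ \lambda s\in\Sigma\}.
\end{equation*}

Let $\Lambda_0(s)$ be the same maximum with $\C_0$ in place of $\Sigma$. Since $\hat v(\lambda s)\le\beta$ for $\lambda\in[0,1]$, Theorems~\ref{thm:cert} and~\ref{thm:cover} give
\begin{equation}\label{eq:load}
\Lambda_0(s)/K\ \le\ \Lambda(s)\ \le\ \Lambda_0(s),
\end{equation}
and the whole segment from $0$ to $\Lambda_0(s)s/K$ is solvable.

The number $\Lambda_0(s)$ is the value of a conic program in $(\lambda,\ell)$ with rational data. Its feasible set is bounded, because $|z_j|^2\ell_j\le\beta$. Near the origin it contains a ball whose radius has polynomial bit length. The ellipsoid method \cite{gls} therefore computes $\Lambda_0(s)$ to any fixed relative accuracy in polynomial time. Thus $\Lambda(s)$ can be approximated in polynomial time within every fixed factor $K'>K$.

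\section{Tightness studies}\label{sec:tight}

\subsection{Comparison with fixed-point certificates}\label{sec:old}

Let $Z$ be the bus impedance matrix, and put $\xi=\max_i\sum_j|Z_{ij}s_j|$ and $\zeta=\|Z\conj s\|_\infty$. At the no-load base point, the certificate of \cite{wang} is $4\xi<1$, and that of \cite{nguyen,dvijotham} is $\sqrt\xi+\sqrt\zeta\le1$. The certificate of \cite{cui} dominates both and includes the condition $\xi-\zeta\le1$.

Take a path of $n$ unit resistances, with $n$ even, and let loads alternate with generators: $s_j=(-1)^j\lambda$ with $\lambda>0$. Then $Z_{ij}=\min\{i,j\}$, $\xi=\lambda n(n+1)/2$ and $\zeta=\lambda n/2$. All these certificates thus require $\lambda\le2/n^2$.

Now take $\lambda=1/(8n)$ and $\ell_j=4\lambda^2$. Then $0\le R_j\le3\lambda/2$ and $v_j\ge1-\lambda n-4\lambda^2n^2=13/16$, so $(\ell,0)$ is a witness. Since $\Phi=0$, this loading lies in $\C_1=\Sigma$. Along this direction the earlier certificates cover at most a fraction $16/n$ of the true range.

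\subsection{Optimality of the coverage factor}

\begin{theorem}\label{thm:opt}
Fix $0<\Phi<\pi/2$, $\beta>1$ and $1\le K'<K=1+\beta(\sec\Phi-1)$.
\begin{itemize}
\item[(a)] There is a radial network of spread at most $\Phi$ on which no convex set $\C$ satisfies $\frac1{K'}\Sigma_\beta\subseteq\C\subseteq\Sigma$.
\item[(b)] On radial networks of spread at most $\Phi$ with $\hat v(s)\le\beta$, it is NP-hard to distinguish $\Lambda(s)=1$ from $\Lambda(s)<1/K'$.
\end{itemize}
In both parts all resistances and reactances are nonnegative.
\end{theorem}

The proof is in Appendix~\ref{app:opt}. Together with \eqref{eq:main} and \eqref{eq:load}, it shows that $K$ is the exact worst-case factor for convex certificates and, unless P $=$ NP, the exact threshold for polynomial-time algorithms. It also shows that no bounded factor exists if either $\beta$ or $\sec\Phi$ is allowed to grow without limit.

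The extremal networks use low-voltage solutions and a wide range of impedances, and the reduction uses numbers written in binary. Theorem~\ref{thm:opt} thus concerns solvability of \eqref{eq:pf}. A smaller factor may be possible if coverage is measured only against normal operating points.

\section{Conclusions and Future work}

For radial networks with arbitrary directions of flow, lowering the slack voltage of the conic relaxation by an explicit reserve turns it into a sufficient condition for solvability. The resulting convex set covers every solvable injection whose linearized squared voltages are at most $\beta$, up to the factor $1+\beta(\sec\Phi-1)$. No convex set does better in the worst case, and neither does any efficient algorithm unless P $=$ NP.

We do not know whether the constant $4$ in Theorem~\ref{thm:regular} can be lowered to $1$. Coverage guarantees for meshed and unbalanced three-phase networks, for voltage-controlled buses and for line current limits are also left open.

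\section{Appendix}

\subsection{Proof of Lemma \ref{lem:comp}}\label{app:lemma}

Since $G>0$, we have $d>b\ge0$ everywhere on the tree. The function $y$ is nonincreasing away from the root, and $\nB{\Delta^-}\le M$, so $0\le y\le1$.

By \eqref{eq:H},
\begin{equation*}
\Delta_j\le2\re\big(\conj{\chi_j}D_j(0)\big)-|\chi_j|^2d_j\le|D_j(0)|^2/d_j .
\end{equation*}
By \eqref{eq:ode} and $D_j'=z_j\Delta_j$, the quantity $\Delta_jd-|D_j|^2$ is constant along line $j$. Hence, on the whole line,
\begin{equation}\label{eq:rev}
\Delta_j\,d\le|D_j|^2 .
\end{equation}

Write $D_j=P-N$, where $P$ collects the terms with $\Delta_k>0$ and $-N$ those with $\Delta_k<0$. Then $|P|\le F_j^+$ and $|N|\le F_j^-$. By \eqref{eq:spread}, $\re(P\conj N)\ge cF^+_jF^-_j$ and $\re(\conj{z_j}N)\ge c|z_j|F^-_j$. Therefore
\begin{align}
|D_j|^2&\le(F_j^+)^2+(F_j^-)^2-2cF_j^+F_j^-,\label{eq:D2}\\
\re(\conj{z_j}D_j)&\le|z_j|\,(F_j^+-cF_j^-).\label{eq:D1}
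\end{align}

We claim that on every line
\begin{equation}\label{eq:inv}
F_j^+\le y\,F_j^- .
\end{equation}
We argue by induction from the leaves. The value $F_j^\pm(0)$ is the sum of $F_k^\pm(1)$ over the children $k$ of $j$, so \eqref{eq:inv} holds at $t=0$.

If $\Delta_j\le0$, then $F_j^+$ is constant in $t$, while $y$ and $F_j^-$ are nonnegative and nondecreasing. So \eqref{eq:inv} persists along the line.

If $\Delta_j>0$, then $F_j^-$ is constant, and $F_j^+-yF_j^-$ is affine in $t$ with slope
\begin{equation*}
|z_j|\big(\Delta_j-2(F_j^-)^2/M\big).
\end{equation*}
Suppose \eqref{eq:inv} fails somewhere on the line. Then this slope is positive, and $F_j^+=yF_j^-$ at some point of the line. At that point, \eqref{eq:rev} and \eqref{eq:D2} give
\begin{equation*}
\Delta_jd\le(F_j^-)^2(1+y^2-2cy)=\frac{2(F_j^-)^2}{M}\,b\le\frac{2(F_j^-)^2}{M}\,d .
\end{equation*}
As $d>0$, the slope is not positive. This contradiction proves \eqref{eq:inv}.

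For (a), note that $b'=M(y-c)y'=2|z_j|(y-c)F_j^-$. With \eqref{eq:D1} and \eqref{eq:inv},
\begin{equation*}
(d-b)'\le2|z_j|\,(F_j^+-yF_j^-)\le0 .
\end{equation*}
So $d-b$ is nonincreasing toward the root, where it equals $\eta-(1-c)M$.

For (b), we have $|z_j|\Delta_j\le F_j^+(1)\le F_j^-(1)\le\sum_k|z_k|\Delta_k^-$.

For (c), integrate $2|z_i|F_i^+\le2|z_i|yF_i^-=Myy'$ over the lines $i$ on the path from bus $j$ to the root. With $(B\Delta^-)_j=M(1-y_j)$, this gives
\begin{equation*}
(B\Delta^+)_j\le\tfrac M2(1-y_j^2)=(B\Delta^-)_j-\frac{\big((B\Delta^-)_j\big)^2}{2M}.
\end{equation*}
Subtracting $(B\Delta^-)_j$ proves (c). \hfill$\square$

\subsection{Proof of Theorem \ref{thm:regular}}\label{app:regular}

Let $\Omega$ be the set of tuples $\sigma=(s,\tl,\eta,M)$ such that $(\tl,\eta)$ is a witness for $s$ and
\begin{equation*}
4\nB{\tl}<M,\qquad(1-c)M<\eta .
\end{equation*}
This set is convex. Call $\ell$ \emph{admissible} for $\sigma$ if it solves \eqref{eq:df} and $G(\ell-\tl,\eta,M)>0$.

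For admissible $\ell$, \eqref{eq:split} with $\tilde\eta=\eta$ gives $v_j(s,\ell)>0$, and hence $\ell\ge0$. Also \eqref{eq:tangent} holds with equality for $\chi_j=R_j/v_j$. So Lemma~\ref{lem:comp} applies to $\ell-\tl$.

\emph{Step 1: admissible solutions are nonsingular.} Suppose that $\delta\neq0$ lies in the kernel of the Jacobian of $\ell\mapsto(\ell_jv_j-|R_j|^2)_j$ at an admissible $\ell$. Keep $\chi_j$ fixed, and evaluate the left side of \eqref{eq:tangent} at $\ell+t\delta$. This is an affine function of $t$ that vanishes at $t=0$. Its slope is $1/v_j$ times the derivative of $\ell_jv_j-|R_j|^2$ in the direction $\delta$, which is zero. Hence $\Delta(t)=\ell-\tl+t\delta$ satisfies \eqref{eq:H} for all real $t$.

At $t=0$ we have $\nB{\Delta(0)^-}\le\nB{\tl}<M$. Since $\delta\ne0$, there is a first $\tau>0$ with
\begin{equation*}
\max\big\{\nB{\Delta(\tau)^-},\ \nB{\Delta(-\tau)^-}\big\}=M .
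\end{equation*}
On $[-\tau,\tau]$ the function $G(\Delta(t),\eta,M)$ is continuous, and it is positive at $0$. By Lemma~\ref{lem:comp}(a), it equals the positive constant $\eta-(1-c)M$ wherever it is positive. It is therefore positive on the whole interval.

Choose a bus $j$ at which the maximum $M$ above is attained. Adding Lemma~\ref{lem:comp}(c) at $t=\tau$ and $t=-\tau$ gives $2(B\Delta(0))_j\le-M/2$. But $\Delta(0)\ge-\tl$, so $(B\tl)_j\ge M/4$. This contradicts the definition of $\Omega$.

The Jacobian of \eqref{eq:pf} is then nonsingular too. Indeed, a variation $\delta V$ that preserves $s$ to first order induces a kernel vector $\delta\ell$, so $\delta\ell=0$. Then $v$, $R$ and the products $V_{p(j)}\conj{V_j}=v_j+z_j\conj{R_j}$ are stationary. Induction from the root gives $\delta V=0$.

\emph{Step 2: each $\sigma$ has exactly one admissible solution.} By Lemma~\ref{lem:comp}(b), admissible solutions are bounded, locally uniformly in $\sigma$. By Lemma~\ref{lem:comp}(a), if $\sigma_k\to\sigma$ in $\Omega$, then any limit of solutions admissible for $\sigma_k$ is admissible for $\sigma$. By Step~1 and the implicit function theorem, each admissible solution continues in a locally unique way to nearby tuples, and it stays admissible. The number of admissible solutions is thus finite and locally constant, hence constant on $\Omega$.

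At $\sigma=(0,0,\frac12,\frac18)$, Lemma~\ref{lem:comp}(b) forces $\ell=0$, and $\ell=0$ is admissible. So every $\sigma\in\Omega$ has a unique admissible solution $\ell(\sigma)$, which depends continuously on $\sigma$.

\emph{Step 3: dependence on $s$.} The tuples with a given $s$ form a convex set. On it, $\ell(\sigma)$ is continuous and takes values among the isolated solutions of \eqref{eq:df}. So $\ell(\sigma)$ depends only on $s$.

An interior point of $\C_4$ has the form $ts'$ with $s'\in\C_4$ and $0<t<1$. By \eqref{eq:scale}, it has a witness with $\eta>4(1-c)\nB\tl$, so it extends to a tuple in $\Omega$. Surround the point by a small simplex in the interior of $\C_4$, and interpolate tuples chosen at the vertices. This gives a continuous local choice of $\sigma$, so $\ell$ is continuous in $s$. By the implicit function theorem it is real-analytic, and so are the phasors recovered from it. \hfill$\square$

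\subsection{Proof of Theorem \ref{thm:opt}}\label{app:opt}

Choose $w\in\Com$ with rational coordinates, $|w|=1$ and $0<\arg w\le\Phi$, and a rational $N>0$, such that
\begin{equation}\label{eq:N}
2N\re w<\beta,\qquad 2N(1-\re w)>K'-1 .
\end{equation}
This is possible because the two left sides equal $\beta$ and $K-1$ when $\arg w=\Phi$ and $N=\beta/(2\cos\Phi)$. Let $m\ge2$ be a large integer and put $\gamma=1/m$. All implied constants below depend only on $N$, $\beta$ and $K'$.

\emph{The network.} Take a path $0,1,\dots,m$ with resistances $z_k=\gamma^{m-k}$, so that $z_m=1$ and $\sum_{i<k}z_i\le2\gamma z_k$. Attach unloaded leaves to bus $m$. Leaf $i$ is attached through the impedance $\omega^2/\conj{g_i}$, where $0<\omega<\gamma$ and each $g_i$ is a positive multiple of $1$ or of $w$. The spread is at most $\Phi$. For a set $J$ of leaves, write $g(J)=\sum_{i\in J}g_i$.

Put $U_k=1-k\gamma$ for $k<m$, $U_m=\omega$, and $I_k=(U_{k-1}-U_k)/z_k$. For $T\in\Com$, define the loads $s(T)$ by
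\begin{equation*}
s_k=U_k(I_k-I_{k+1})\quad(1\le k<m),\qquad s_m=\omega I_m-T .
\end{equation*}
Then
\begin{equation}\label{eq:yes}
s(g(J))\in\Sigma\quad\text{for every set of leaves } J .
\end{equation}
Indeed, take $V=U$ on the path, $V=0$ on the leaves in $J$, and $V=\omega$ on the other leaves.

\emph{Linearized voltages.} In the solution for $J=\emptyset$, each path line has $z_k^2\ell_k\le\gamma^2$ and the leaf lines carry no current. Hence $A\ell\le(1+4\gamma)m\gamma^2\le3\gamma$, and
\begin{equation*}
\hat v_k(s(T))\le U_k^2+3\gamma+2\re T\sum_{i\le k}z_i,\qquad 1\le k\le m .
\end{equation*}
The leaves have the same value of $\hat v$ as bus $m$. Assume from now on that $|T-Nw|\le\gamma$. Then
\begin{gather*}
\hat v_k\le1+O(\gamma)\quad(k<m),\qquad \hat v_{m-1}\le O(\gamma),\\
\hat v_m\le2N\re w+O(\gamma).
\end{gather*}
By \eqref{eq:N} and $\beta>1$, we have $\hat v(s(T))\le\beta$ for large $m$.

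\emph{A necessary condition.} We claim the following for large $m$, uniformly in $\omega$ and the leaves. If $\lambda s(T)\in\Sigma$ for some $\lambda\in[1/K',1]$, then there are a nonempty set $J$ and a number $\tau>0$ with
\begin{equation}\label{eq:no}
|T-\tau g(J)|\le\omega+O\big(\omega\,|g(J)|^{-1/2}\big).
\end{equation}

To see this, divide the solution by $\sqrt\lambda$. We obtain a solution $V$ for the loads $s(T)$ with $|V_0|^2\le K'$. Since $A\ge0$, it satisfies $|V_k|^2\le\hat v_k+K'-1$. So all voltages are $O(1)$, and
\begin{equation}\label{eq:sub}
|V_{m-1}|^2\le K'-1+O(\gamma).
\end{equation}
Because $s_m=-Nw+O(\gamma)$ is nonzero, $V_m\ne0$. By \eqref{eq:pf}, the voltage of each unloaded leaf is either $0$ or $V_m$. Let $J$ be the set of leaves with voltage $0$, and put $\tau=|V_m|^2/\omega^2$. The power received through line $m$ is $R=s_m+\tau g(J)$.

If $J$ were empty, then
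\begin{align*}
|V_{m-1}|^2&=|V_m|^2+2\re s_m+|s_m|^2/|V_m|^2\\
&\ge2(|s_m|+\re s_m)\ \ge\ 2N(1-\re w)-O(\gamma).
\end{align*}
For large $m$ this contradicts \eqref{eq:N} and \eqref{eq:sub}. So $J$ is nonempty.

Next, $|R|=|V_m||V_{m-1}-V_m|$ is both $O(1)$ and $O(\omega\sqrt\tau)$. The first bound gives $\tau|g(J)|=O(1)$. The second then gives $|R|=O(\omega|g(J)|^{-1/2})$. Since $T-\tau g(J)=\omega I_m-R$ and $|I_m|\le1$, the claim follows. We now fix $m$, which depends only on $\Phi$, $\beta$ and $K'$.

\emph{Proof of (a).} Use two leaves, with $g_1=Nw$ and $g_2=\gamma$. By \eqref{eq:yes}, both $s(Nw)$ and $s(Nw+\gamma)$ lie in $\Sigma_\beta$. Their midpoint is $s(T)$ with $T=Nw+\gamma/2$. This $T$ has positive distance from the three rays through $Nw$, $\gamma$ and $Nw+\gamma$. For small $\omega$, \eqref{eq:no} therefore fails, and $s(T)/K'\notin\Sigma$. But any convex set containing $\frac1{K'}\Sigma_\beta$ contains $s(T)/K'$.

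\emph{Proof of (b).} We reduce from \textsc{Subset Sum} \cite{karp}, as is also done in \cite{lehmann} for a different problem. Given positive integers $a_1,\dots,a_q$ and a positive integer target $a$, use $q+1$ leaves with
\begin{equation*}
g_0=\gamma,\qquad g_i=\frac{a_i}{a}Nw\quad(1\le i\le q),
\end{equation*}
and take $T=Nw+\gamma$.

If some subset sums to $a$, then $T=g(J)$, where $J$ consists of that subset and leaf $0$. By \eqref{eq:yes}, $\Lambda(s(T))=1$.

Suppose that no subset sums to $a$. Every nonempty $J$ has $g(J)=xw+e\gamma$, where $e\in\{0,1\}$, $x$ is an integer multiple of $N/a$, and $x\ne Ne$. Thus $|x-Ne|\ge N/a$. The distance from $T$ to the line through $0$ and $g(J)$ is
\begin{equation*}
\frac{|\im(\conj T\,g(J))|}{|g(J)|}=\frac{\gamma\,|x-Ne|\im w}{|g(J)|}\ \ge\ \frac{\gamma N\im w}{a\,|g(J)|}.
\end{equation*}
Moreover,
\begin{equation*}
\min\{\gamma,N/a\}\le|g(J)|\le\gamma+\frac Na\sum_ia_i .
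\end{equation*}
We can therefore choose, from the input alone, a rational $\omega$ of polynomial bit length for which \eqref{eq:no} fails for every $J$ and $\tau$. Then $\Lambda(s(T))<1/K'$. All data are rational and computable in polynomial time. \hfill$\square$

\end{document}
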